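\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calf}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditional concentration in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp form of the concentration inequality of Dodos, Kanellopoulos and Tyros for $L_p$ functions on product spaces. The optimal constant has order $(p-1)\ee^3$. We obtain its asymptotic value uniformly in $p$, and its exact value for all $1<p\le 2$ and all sufficiently small $\ee$. Over a finite alphabet, with arbitrary sets of coordinates in place of intervals, the optimal order is $(p-1)\ee^2/\log(1/\ee)$.
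\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the best constant in a concentration inequality of Dodos, Kanellopoulos and Tyros \cite{DKT}. Informally, their inequality says that every $L_p$ function of many independent variables has a long interval of coordinates which can be fixed, in most ways, with little effect on the mean. We ask how long this interval can be.

We begin with some notation. Let $f$ be an integrable function on a product of $n$ probability spaces. For $I\subseteq[n]=\{1,\dots,n\}$ let $\calf_I$ be the $\sigma$-algebra generated by the coordinates in $I$, and put
\[ f_I=\E(f\,|\,\calf_I)-\E f. \]
Throughout, $0<\ee\le1$, $0<\delta<1$ and $1<p\le\infty$, and $q$ is the conjugate exponent of $p$. We call a set $I$ \emph{bad} if
\[ \PP(|f_I|>\ee)>\delta, \]
and we call a set $J$ \emph{regular} if none of its subsets is bad. Let $L(n)$ be the largest integer such that every $f$ with $\|f\|_p\le1$, on every product of $n$ probability spaces, has a regular interval of length $L(n)$. The main theorem of \cite{DKT} gives, for $1<p\le2$ and $\delta=\ee$,
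\begin{equation}\label{old}
L(n)\ge cn \quad\text{for all } n\ge 2/c,\qquad\text{where } c=\tfrac14(p-1)\,\ee^{2+2/p}.
\end{equation}
This was extended to random arrays by Dodos, Tyros and Valettas \cite{DTV}. To our knowledge the constant in \eqref{old} has not been improved.

Let $Z$ be a standard Gaussian variable and set $\gamma_q=\|Z\|_q$. By Stirling's formula, $\gamma_q^2\asymp q$. Let $W_k$ be the \emph{lazy random walk}, that is, the sum of $k$ independent variables which take each of the values $\pm1$ with probability $\delta/2$ and vanish otherwise. Our main result is the following.

\begin{thm}\label{t1}
There is a positive integer $N=N(\ee,\delta,p)$ such that $L(n)=\lfloor n/N\rfloor$ for every $n$. It has the following properties.
\begin{enumerate}
\item[(a)] If $1<p\le 2$, then $N\le\big\lceil \big((p-1)\ee^2\delta\big)^{-1}\big\rceil$.
\item[(b)] There is an absolute constant $C$ such that, for all $\ee,\delta$ and $p$,
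\[ (1-C\ee)\,\frac{\gamma_q^2}{\ee^2\delta}\le N\le(1+C\ee)\,\frac{\gamma_q^2}{\ee^2\delta}. \]
\item[(c)] Assume that either $4/3\le p\le2$ and $\delta\le1/2$, or $1<p<4/3$ and $\ee\le\delta\le\delta_0(p)$, where $\delta_0(p)>0$ depends only on $p$. Then
\[ N=\min\{k\ge1:\ \|W_k\|_q\le\ee\delta k\}. \]
\end{enumerate}
\end{thm}

Take $\delta=\ee$. By part (a), \eqref{old} holds with $c=\frac14(p-1)\ee^3$, which improves the exponent for every $p<2$. By part (b), the optimal proportion is $(1+O(\ee))\,\ee^3/\gamma_q^2$, so neither the exponent $3$ nor the order in $p$ can be improved. Part (c) gives the exact value of $L(n)$, for every $n$, in the whole range $1<p\le2$ once $\ee$ is small enough. Outside the range of (c) we do not claim an exact formula. For one-sided deviations, however, we obtain one for all values of the parameters in Subsection 5.1.

One might hope to gain by giving up the requirement that $J$ be an interval. For general spaces and small $\ee,\delta$, even the leading constant stays the same.

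\begin{prop}\label{p2}
There are absolute constants $C,\ee_0>0$ with the following property. Let $\ee\le\ee_0$ and $\delta\le1/5$, set $\rho=(1+C\ee)(1+2\delta)\ee^2\delta/\gamma_q^2$, and let $n\ge1/\rho$. Then there is a function $f$ with $\|f\|_p\le1$, on the $n$-th power of a three-point probability space, for which every set of cardinality $\lceil\rho n\rceil$ is bad.
\end{prop}

The three-point space in Proposition \ref{p2} varies with $n$. In the combinatorial applications discussed in \cite{DKT} the alphabet is fixed, and then the answer changes. Let $(A,\nu)$ be a finite probability space with $|A|\ge2$ in which every point has mass at least $\alpha>0$. Let $M(n)$ be the largest integer such that every $f$ in the unit ball of $L_p(A^n,\nu^n)$ has a regular \emph{set} of cardinality $M(n)$. Define $z_\delta>0$ by $\PP(|Z|>z_\delta)=\delta$.

\begin{thm}\label{t3}
\begin{enumerate}
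\item[(a)] If $1<p\le2$, then for every $n$,
\[ M(n)\ge\Big\lfloor\frac{\alpha^2(p-1)\,\ee^2}{e^2\log(e/\delta)}\,n\Big\rfloor. \]
\item[(b)] For every $\eta>0$ there is $\ee_0=\ee_0(\eta,\alpha)>0$ such that, whenever $\ee\le\ee_0$, $\delta\le1/2$ and $1<p\le\infty$, for all sufficiently large $n$ we have
\[ (1-\eta)\,\frac{\ee^2}{\gamma_q^2z_\delta^2}\le\frac{M(n)}{n}\le(1+\eta)\,\frac{\ee^2}{\gamma_q^2z_\delta^2}. \]
\end{enumerate}
\end{thm}

For $\delta=\ee\to0$ the optimal proportion is thus asymptotic to $\ee^2/(2\gamma_q^2\log(1/\ee))$, whatever the alphabet. This improves on the order $\ee^3$ for every $p$, bounded functions included. No such gain is possible with intervals, even on the uniform cube; see the end of Section 3.

In Section 5 we treat two further questions suggested by \cite{DKT}. At the endpoint $p=1$, the necessary and sufficient condition is uniform integrability. The vector-valued version, proved in \cite{DKT} for uniformly convex spaces, holds exactly for the Banach spaces of nontrivial type.

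We close with a word on the proofs. The argument in \cite{DKT} is an energy increment for martingales. We instead test $f$ against a sum of independent variables, one for each bad set. This duality is familiar from the level-one inequality for Boolean functions \cite[Chapter 5]{OD}. The closest earlier work in this direction is that of Bryc and Kwapie\'n \cite{BK}, who characterized the sequences of conditional expectations of an $L_p$ function with respect to independent $\sigma$-algebras. Here the duality turns out to be lossless, once the lazy walk is shown to be extremal. Theorem \ref{t3} combines Theorem \ref{t1} with hypercontractivity and a random choice of coordinates. For the corresponding $L_2$ estimate on random sets, see Galicza and Pete \cite{GP}.

\section{Estimates for sums of independent random variables}

In this section $h_1,\dots,h_k$ are independent random variables with $|h_j|\le1$, and
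\[ S=\sum_{j=1}^k(h_j-\E h_j),\qquad \sigma=\|S\|_2 . \]

\begin{prop}\label{p4}
\begin{enumerate}
\item[(i)] There is an absolute constant $C_0\ge1$ such that $\big|\|S\|_q-\gamma_q\sigma\big|\le C_0\gamma_q^2$ for every $1\le q<\infty$.
\item[(ii)] If $q\ge2$ and $\lambda\ge\max\{q-1,\sum_j\E h_j^2\}$, then $\|S\|_q^2\le(q-1)\lambda$.
\end{enumerate}
\end{prop}

Part (i) is an analogue of an estimate of Lata{\l}a \cite{La} for symmetric variables with log-concave tails; see also \cite{Li}. We prove it by zero biasing, which was used for Rosenthal's inequality in \cite{CRT}.

\begin{proof}
(i) We may assume that $\sigma>0$. Put $u_q=\|S\|_q/(\gamma_q\sigma)$. It suffices to show that $|u_q-1|=O(\sqrt q/\sigma)$.

First let $1\le q\le3$. If $F$ is $1$-Lipschitz, or if $|F'''|\le1$, then
\[ |\E F(S/\sigma)-\E F(Z)|=O\Big(\sigma^{-3}\sum_j\E|h_j-\E h_j|^3\Big)=O(1/\sigma). \]
These are the mean central limit theorem (see \cite{Go}) and Lindeberg's estimate, respectively. Using a fixed smooth cutoff which equals $1$ near the origin, write $|x|^q=F_1+F_2$, where the Lipschitz constant of $F_1$ and $\sup|F_2'''|$ are bounded uniformly in $q\in[1,3]$. It follows that $|u_q-1|\le|u_q^q-1|=O(1/\sigma)$.

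Now let $q>3$. The zero bias construction \cite[Lemma 2.1]{GR} gives a variable $S^*$ such that $\E[S\phi(S)]=\sigma^2\E\phi'(S^*)$ for every $\phi\in C^1$. It replaces one randomly chosen summand of $S$ by a variable with values in the convex hull of the range of that summand, so $|S^*-S|\le2$. Taking $\phi(x)=\sgn(x)|x|^{q-1}$ and using $\gamma_q^q=(q-1)\gamma_{q-2}^{q-2}$, we get
\[ u_q=\Big(\frac{\|S^*\|_{q-2}}{\gamma_{q-2}\,\sigma}\Big)^{(q-2)/q}. \]
Since $|x^\theta-1|\le|x-1|$ for $x\ge0$ and $0<\theta\le1$, this yields
\[ |u_q-1|\le|u_{q-2}-1|+\frac{2}{\gamma_{q-2}\,\sigma}. \]
Iterating and using $\gamma_r\asymp\sqrt r$, we obtain the required bound.

(ii) Suppose that $2\le q\le4$. Then $\lambda\ge1$, so $\E S^2\le\lambda$ and $\E S^4\le3\lambda^2+4\lambda\le e^2\lambda^2$. By H\"older's inequality,
\[ \E|S|^q\le e^{q-2}\lambda^{q/2}\le\big((q-1)\lambda\big)^{q/2}, \]
where the last step uses $\log x\ge2(x-1)/(x+1)$ for $x=q-1\ge1$.

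Suppose that $q\ge4$ and put $t=\sqrt{(q-1)/\lambda}\le1$. Since $e^x\le1+x+(e-2)x^2$ for $|x|\le1$, we have $\E e^{\pm tS}\le e^{(e-2)t^2\lambda}$. Moreover,
\begin{equation}\label{power}
|x|^q\le\Big(\frac{q}{et}\Big)^q(e^{tx}+e^{-tx})\qquad(x\in\mathbb R,\ t>0).
\end{equation}
Therefore
\[ \frac{\E|S|^q}{((q-1)\lambda)^{q/2}}\le2\Big(\frac q{q-1}\Big)^qe^{-1-(3-e)(q-1)}. \]
The right side decreases in $q$. At $q=4$ it is less than $1$, because $512/81<6.325<e^{10-3e}$.
\end{proof}

The exact formula in Theorem \ref{t1} rests on the following comparison.

\begin{prop}\label{p5}
Assume that each $h_j$ takes values in $\{-1,0,1\}$ and that $\PP(h_j\ne0)=\delta$. Then $\|S\|_q\le\|W_k\|_q$ in each of the following cases:
\begin{enumerate}
\item[(i)] $2\le q\le4$, $\delta\le1/2$ and $k\ge2$;
\item[(ii)] $q>4$, $\delta$ is sufficiently small in terms of $q$, and $k\ge\delta^{-3}$.
\end{enumerate}
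\end{prop}

\begin{proof}
Put $m_j=\E h_j$, so that $\PP(h_j=\pm1)=(\delta\pm m_j)/2$.

(i) By continuity we may assume that $2<q<4$. As in Haagerup \cite{Ha}, we use the identity
\begin{equation}\label{haag}
|x|^q=c_q\int_0^\infty\Big(\cos tx-1+\frac{t^2x^2}2\Big)\frac{dt}{t^{q+1}},\qquad c_q>0.
\end{equation}
Fix $t$, and set $u=1-\delta+\delta\cos t\in[0,1]$ and $b=\sum_jm_j^2$. Then $\E e^{ith_j}=u+im_j\sin t$ and $\sigma^2=k\delta-b$. By the arithmetic--geometric mean inequality,
\[ \E\cos tS\le\prod_j(u^2+m_j^2\sin^2t)^{1/2}\le\Big(u^2+\frac bk\sin^2t\Big)^{k/2}\le u^k+\frac{bt^2}2 . \]
The last step holds because $u^2+(b/k)\sin^2t\le1$ and $y\mapsto y^{k/2}$ is $(k/2)$-Lipschitz on $[0,1]$. Hence
\[ \E\big(\cos tS+t^2S^2/2\big)\le u^k+k\delta t^2/2=\E\big(\cos tW_k+t^2W_k^2/2\big), \]
and the result follows from \eqref{haag}.

(ii) Here the implied constants depend only on $q$, and $\delta\le 1/2$. Regard $\E|S|^q$ as a function $\Psi$ of $(m_1,\dots,m_k)\in[-\delta,\delta]^k$. This function is even and $\Psi(0)=\E|W_k|^q$, so it is enough to prove that $\Psi$ is concave.

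Consider the commuting operators $\mathsf DG=G'$, $\tau_mG(x)=G(x-m)$ and
\begin{align*}
\mathsf AG(x)&=(1-\delta)G(x)+\tfrac\delta2\big(G(x+1)+G(x-1)\big),\\
\Delta G(x)&=\tfrac12\big(G(x+1)-G(x-1)\big).
\end{align*}
Set $P_m=\tau_m(\mathsf A+m\Delta)$ and $F(x)=|x|^q$. Then $\E G(x+h_j-m_j)=P_{m_j}G(x)$, and so $\Psi=(P_{m_1}\cdots P_{m_k}F)(0)$. With $\mathsf B=\Delta-\mathsf{DA}$, differentiation in $m$ gives
\[ P_m'=\tau_m(\mathsf B-m\mathsf D\Delta),\qquad P_m''=\tau_m(-\mathsf D\Delta-\mathsf{DB}+m\mathsf D^2\Delta). \]
The operators $\mathsf D$ and $\Delta$ lower the degree of a polynomial by one, and $\mathsf B$ lowers it by at least three. Thus $P_m''+\mathsf D^2$ annihilates the polynomials of degree less than $3$. Also
\[ P'_{m_i}P'_{m_j}=\tau_{m_i+m_j}\big(\mathsf B^2-(m_i+m_j)\mathsf{BD}\Delta+m_im_j\mathsf D^2\Delta^2\big), \]
and the operators $\mathsf B^2$, $\mathsf{BD}\Delta$, $\mathsf D^2\Delta^2$ annihilate the polynomials of degree less than $6$, $5$, $4$, respectively.

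Let $\mathsf T$ be any of these four operators, with the shift $\tau_{m_i+m_j}$ included in the last three. Then $\mathsf TG(x)$ is a combination, with bounded coefficients, of boundedly many values of $G,G',G''$ in $[x-3,x+3]$. Consequently, if $\mathsf T$ annihilates the polynomials of degree less than $d$, then
\begin{equation}\label{taylor}
|\mathsf TF(x)|=O\big((1+|x|)^{q-d}\big).
\end{equation}
This follows from Taylor's formula for $|x|\ge6$, and it is trivial for $|x|\le6$.

Put $s=\sqrt{k\delta}$. Our assumption gives $s\ge1/\delta$ and $k\le s^3$. Let $R$ be the sum of all but one, or all but two, of the variables $h_l-m_l$. Its variance is comparable to $s^2$, so $\E F''(R)\ge c\,s^{q-2}$ for some $c=c(q)>0$. Moreover, for every fixed $a>-1$,
\begin{equation}\label{mom}
\E(1+|R|)^a=O_a(s^a).
\end{equation}
For $a\ge0$ this follows from Proposition \ref{p4}(i). For $-1<a<0$ it follows by summing over dyadic ranges, since the Berry--Esseen theorem gives $\PP(|R|\le t)=O(t/s)$ for $t\ge1$.

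As $q>4$, we can fix $a$ with $\max\{q-6,-1\}<a<q-5$. By \eqref{taylor} and \eqref{mom},
\begin{align*}
\partial_i^2\Psi&=\E(P''_{m_i}F)(R)\le-c\,s^{q-2}+O(s^{q-3}),\\
|\partial_i\partial_j\Psi|&=|\E(P'_{m_i}P'_{m_j}F)(R)|=O(s^a+\delta s^{q-5}+\delta^2s^{q-4})\qquad(i\ne j),
\end{align*}
where $R$ omits the index $i$ in the first line and the indices $i,j$ in the second. Hence
\[ \sum_{j\ne i}|\partial_i\partial_j\Psi|=O(s^{a+3}+s^{q-3}+\delta s^{q-2}), \]
which is $o(s^{q-2})$ as $\delta\to0$. For small $\delta$ the Hessian of $\Psi$ is therefore diagonally dominant with negative diagonal, and $\Psi$ is concave.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Proposition \ref{p2}}

We define $N$ to be the least positive integer $k$ such that no function $f$ with $\|f\|_p\le1$, on any product space, has $k$ pairwise disjoint bad sets. The first lemma bounds $N$ from above.

\begin{lem}\label{l6}
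Suppose that $f$ has pairwise disjoint bad sets $I_1,\dots,I_k$. Then, on an extension of the probability space, there are independent variables $h_1,\dots,h_k$ with values in $\{-1,0,1\}$ and $\PP(h_j\ne0)=\delta$ such that $S=\sum_j(h_j-\E h_j)$ satisfies $\E(fS)>\ee\delta k$. In particular, if $\|f\|_p\le1$, then
\begin{equation}\label{dual}
\ee\delta k<\|S\|_q.
\end{equation}
\end{lem}

\begin{proof}
Adjoin independent variables $U_1,\dots,U_k$, uniform on $[0,1]$. Set $E_j=\{|f_{I_j}|>\ee\}$ and
\[ h_j=\sgn(f_{I_j})\,\mathbf 1_{E_j}\,\mathbf 1_{\{U_j\le\delta/\PP(E_j)\}}. \]
These variables are independent because the sets $I_j$ are disjoint. Moreover,
\[ \E[f(h_j-\E h_j)]=\E[(f-\E f)h_j]=\E[f_{I_j}h_j]>\ee\delta. \]
Summing over $j$ and applying H\"older's inequality completes the proof.
\end{proof}

The second lemma provides the examples. We write $\phi(t)=\sgn(t)|t|^{q-1}$, with $\phi(0)=0$.

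\begin{lem}\label{l7}
Let $0<\beta\le1$, and let $x_1,\dots,x_n$ be independent coordinates in $\{-1,0,1\}$ with $\PP(x_i=\pm1)=\beta/2$. Set $W=\sum_ix_i$ and $f=\phi(W)/\|W\|_q^{q-1}$. Then $\|f\|_p\le1$. If $|J|=m\ge1$, then on the event that exactly one coordinate in $J$ is nonzero,
\[ |f_J|\ge\Big(1-\frac{m-1}n\Big)^{q-1}\frac{\|W\|_q}{\beta n}. \]
\end{lem}

\begin{proof}
The bound on $\|f\|_p$ is clear, and $\E f=0$. Fix $j\in J$, and put $V=\sum_{i\notin J}x_i$, $V'=V+x_j$ and $n'=n-m+1$. On the event in question, $|f_J|=\E\phi(1+V)/\|W\|_q^{q-1}$. By exchangeability and symmetry,
\[ \|V'\|_q^q=n'\,\E[x_j\phi(V')]=n'\beta\,\E\phi(1+V). \]
Finally, $\E(V'\,|\,W)=(n'/n)W$, and so $\|V'\|_q\ge(n'/n)\|W\|_q$. Combining these facts gives the result.
\end{proof}

Apply Lemma \ref{l7} with $n=k$, $m=1$ and $\beta$ slightly larger than $\delta$. By continuity in $\beta$, all $k$ singletons are bad provided that $\|W_k\|_q>\ee\delta k$. Thus
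\begin{equation}\label{lower}
\|W_k\|_q>\ee\delta k\quad\Longrightarrow\quad N>k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Suppose that $k\ge((p-1)\ee^2\delta)^{-1}$ and put $\lambda=k\delta$. Then $\lambda\ge(q-1)/\ee^2\ge q-1$. If there were $k$ disjoint bad sets, then \eqref{dual} and Proposition \ref{p4}(ii) would give $\ee\lambda<\sqrt{(q-1)\lambda}$, a contradiction.

(b) Put $K=\gamma_q^2/(\ee^2\delta)$, and note that $1/K\le2\ee$. Given $k$, write $x=\sqrt{k/K}$, so that
\[ \ee\delta k=x^2\gamma_q^2/\ee\qquad\text{and}\qquad\gamma_q\sqrt{k\delta}=x\gamma_q^2/\ee. \]
Suppose that there are $k$ disjoint bad sets. Since $\|S\|_2^2\le k\delta$, \eqref{dual} and Proposition \ref{p4}(i) give $x^2<x+C_0\ee$. Hence $x^2<1+2C_0\ee$, and $N\le(1+2C_0\ee)K+1$. In particular, $N$ is finite.

For the lower bound we may assume that $\ee$ is smaller than a suitable absolute constant. Take $k=\lfloor(1-4C_0\ee)K\rfloor$. Then $x\ge1/2$, and so
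\[ x-x^2=\frac{x}{1+x}\,(1-x^2)>C_0\ee. \]
By Proposition \ref{p4}(i), $\|W_k\|_q\ge(x-C_0\ee)\gamma_q^2/\ee>\ee\delta k$. Now \eqref{lower} gives $N\ge k+1\ge(1-4C_0\ee)K$.

(c) Let $k$ be the minimum in the statement, which exists by Proposition \ref{p4}(i). By \eqref{lower}, $N\ge k$. Since $q\ge2$, we have $\sqrt{k\delta}\le\|W_k\|_q\le\ee\delta k$, that is, $k\ge1/(\ee^2\delta)$. So $k\ge2$ in the first case and $k\ge\delta^{-3}$ in the second, and Proposition \ref{p5} applies. If there were $k$ disjoint bad sets, we would get
\[ \ee\delta k<\|S\|_q\le\|W_k\|_q\le\ee\delta k. \]
Hence $N=k$.

It remains to show that $L(n)=\lfloor n/N\rfloor$. Among $N$ disjoint intervals of length $\lfloor n/N\rfloor$ at least one is regular, by the definition of $N$. Conversely, let $m=\lfloor n/N\rfloor+1$ and assume, as we may, that $m\le n$. Then $k=\lfloor n/m\rfloor<N$, so some $f$ with $\|f\|_p\le1$ has disjoint bad sets $I_1,\dots,I_k$. Replace $f$ by its conditional expectation with respect to the coordinates in $I_1\cup\dots\cup I_k$. Regard the coordinates in $I_j$ as a single coordinate placed at position $jm$, and put one-point spaces at the remaining positions of $[n]$. Every interval of length $m$ now contains a bad singleton, and so $L(n)<m$.
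\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Take $C=15C_0$ and assume that $C\ee\le1$. Set $\theta=\delta(1+2\delta)$, $m=\lceil\rho n\rceil$ and $\beta=\theta/m$, and let $f$ be as in Lemma \ref{l7}. If $|J|=m$, then exactly one coordinate in $J$ is nonzero with probability
\[ \theta(1-\theta/m)^{m-1}\ge\theta(1-\theta)>\delta, \]
where we used $\delta\le1/5$. Put $x=\ee\sqrt{\beta n}/\gamma_q$. Since $\rho n\le m\le2\rho n$, we have $1/4\le x^2\le1/(1+C\ee)$. By Proposition \ref{p4}(i),
\[ \frac{\|W\|_q}{\beta n}\ge\frac\ee x-\frac{C_0\ee^2}{x^2}\ge\ee\big(\sqrt{1+C\ee}-4C_0\ee\big)\ge\ee(1+C_0\ee). \]
Also $(1-(m-1)/n)^{q-1}\ge1-q\rho=1-O(\ee^2)$. For small $\ee$, Lemma \ref{l7} shows that $J$ is bad.
\end{proof}

Note that in the proof of \eqref{lower} we may take $\beta$ to be a dyadic rational. Each $x_i$ is then a function of a block of $\ell$ fair bits, with $\ell$ independent of the ambient dimension. Spacing $k$ such blocks evenly in $[n]$ gives a function on the uniform cube $\{0,1\}^n$ whose regular intervals have length at most $n/(k+1)+O(\ell)$. So, as $n\to\infty$, the proportions given by parts (b) and (c) of Theorem \ref{t1} are optimal for intervals on the cube as well.

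\section{Proof of Theorem \ref{t3}}

Let $g=\sum_{T\subseteq[n]}g^T$ be the orthogonal (Hoeffding) decomposition of a function $g$ on $A^n$. Thus $g_J=\sum_{\emptyset\ne T\subseteq J}g^T$. The General Hypercontractivity Theorem \cite[Chapter 10]{OD} implies that, for $2\le r<\infty$ and $r'=r/(r-1)$,
\begin{equation}\label{hyper}
\|g\|_r^2\le\sum_T\Big(\frac{r-1}\alpha\Big)^{|T|}\|g^T\|_2^2,\qquad
\sum_T\Big(\frac\alpha{r-1}\Big)^{|T|}\|g^T\|_2^2\le\|g\|_{r'}^2.
\end{equation}
We set $\bar q=\max\{q,2\}$.

\begin{lem}\label{l8}
Let $\|f\|_p\le1$, $r\ge2$ and $\rho>0$, and assume that
\[ \kappa:=\rho(r-1)(\bar q-1)/\alpha^2\le1. \]
Let $G\subseteq[n]$, and let $J$ be a uniformly random subset of $G$ of cardinality $\lfloor\rho|G|\rfloor$. Then for every $d\ge1$,
\[ \E_J\Big\|\sum_{T\subseteq J,\ |T|\ge d}f^T\Big\|_r^2\le\kappa^d. \]
\end{lem}

\begin{proof}
A fixed set $T$ lies in $J$ with probability at most $\rho^{|T|}$. By the first inequality in \eqref{hyper}, the left side is at most
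\[ \sum_{|T|\ge d}\kappa^{|T|}\Big(\frac\alpha{\bar q-1}\Big)^{|T|}\|f^T\|_2^2. \]
Now apply the second inequality with exponent $\bar q$, whose conjugate is $\min\{p,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) Apply Lemma \ref{l8} with $G=[n]$, $d=1$, $r=2+\log(1/\delta)$ and $\rho$ chosen so that $\kappa=\ee^2/e^2$. We obtain a set $J$ of the required size with $\|f_J\|_r\le\ee/e$. For $I\subseteq J$ we have $f_I=\E(f_J\,|\,\calf_I)$. Hence $\|f_I\|_r\le\ee/e$ and $\PP(|f_I|>\ee)\le e^{-r}\le\delta$.

(b) It suffices to prove the bounds with $O(\eta)$ in place of $\eta$, for $0<\eta\le1/2$. Write $z=z_\delta$. Since $\delta\le1/2$, we have $z\ge2/3$ and $\log(1/\delta)=O(z^2)$. The terms $o(1)$ below refer to $n\to\infty$ and are uniform in $f$ and $I$.

\emph{The lower bound.} Set
\[ \rho=\frac{(1-\eta)^2}{(1+\eta)(1+5\eta)^2}\cdot\frac{\ee^2}{\gamma_q^2z^2},\qquad r=2+\log\frac1{\eta\delta}. \]
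Then $\kappa=O_{\eta,\alpha}(\ee^2)$, uniformly in $p$ and $\delta$. We choose $\ee_0$ so that $\kappa\sqrt{2/\eta}\le\eta\ee/e$.

Let $\|f\|_p\le1$, and put $\Lambda_I=\sum_{i\in I}f_{\{i\}}$ and $v(I)=\|\Lambda_I\|_2^2$. Set $\tau=n^{-1/4}$ and $G=\{i:\|f_{\{i\}}\|_\infty\le\tau\}$. If $i\notin G$, then $\PP(|f_{\{i\}}|>\tau)\ge\alpha$. Therefore $n-|G|<N(\tau,\alpha/2,p)=o(n)$ by Theorem \ref{t1}. By Proposition \ref{p4}(i), applied to the variables $f_{\{i\}}/\tau$,
\[ v(G)=\E(f\Lambda_G)\le\|\Lambda_G\|_q\le\gamma_q\sqrt{v(G)}+C_0\gamma_q^2\tau. \]
Thus $v(G)\le(1+2C_0\tau)\gamma_q^2$.

Choose $J\subseteq G$ at random as in Lemma \ref{l8}. Then $\E_Jv(J)\le\rho v(G)$ and $\E_J\|f_J-\Lambda_J\|_r^2\le\kappa^2$. Since $1/(1+\eta)+\eta/2<1$, Markov's inequality gives a set $J$ of cardinality $(\rho-o(1))n$ such that
\[ v(J)\le(1+\eta)(1+2C_0\tau)\rho\gamma_q^2,\qquad \|f_J-\Lambda_J\|_r\le\kappa\sqrt{2/\eta}\le\eta\ee/e. \]
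Let $I\subseteq J$. Since $f_I-\Lambda_I=\E(f_J-\Lambda_J\,|\,\calf_I)$, we have
\begin{equation}\label{rest}
\PP(|f_I-\Lambda_I|>\eta\ee)\le e^{-r}\le\eta\delta.
\end{equation}
Next, use Chebyshev's inequality if $v(I)\le\tau$, and the Berry--Esseen theorem, whose error is $O(\tau/\sqrt{v(I)})$, if $v(I)>\tau$. As $v(I)\le v(J)$, in both cases we get
\begin{equation}\label{lin}
\PP\big(|\Lambda_I|>(1-\eta)\ee\big)\le\PP\big(|Z|>(1+5\eta)z\big)+o(1)\le e^{-2\eta}\delta+o(1).
\end{equation}
The last step uses $z^2\ge4/9$ and the fact that $e^{t^2/2}\PP(|Z|>t)$ decreases on $[0,\infty)$. Since $e^{-2\eta}+\eta<1$, \eqref{rest} and \eqref{lin} show that $J$ is regular when $n$ is large.

\emph{The upper bound.} Fix $\xi\colon A\to\mathbb R$ with mean $0$ and variance $1$. Put $V_J=|J|^{-1/2}\sum_{i\in J}\xi(x_i)$ and $f=\phi(V_{[n]})/\|V_{[n]}\|_q^{q-1}$, so that $\|f\|_p\le1$. Now let $\rho=(1+\eta)\ee^2/(\gamma_qz)^2$.

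If $|J|=\lceil\rho n\rceil$, then $f_J=\psi_n(V_J)$ for a nondecreasing function $\psi_n$ on $\mathbb R$ which does not depend on $J$, obtained by integrating out the other coordinates. By the central limit theorem, with convergence of moments, $\psi_n$ converges pointwise to the odd continuous function
\[ \psi(t)=\gamma_q^{1-q}\,\E\phi\big(\sqrt\rho\,t+\sqrt{1-\rho}\,Z\big). \]
For $u\ge0$ we have
\[ \E\phi(u+Z)=e^{-u^2/2}\,\E\big[|Z|^{q-1}\sinh(u|Z|)\big]\ge e^{-u^2/2}u\gamma_q^q. \]
Take $u=z\sqrt{\rho/(1-\rho)}$. Both $u^2$ and $q\rho$ are $O(\ee^2)$, and so, for $\ee$ small in terms of $\eta$,
\[ \psi(z)\ge(1-\rho)^{(q-1)/2}e^{-u^2/2}u\gamma_q\ge(1-O(\ee^2))\sqrt{1+\eta}\;\ee>\ee. \]
Choose $0<z'<z$ with $\psi(z')>\ee$. For large $n$ we have $|f_J|>\ee$ whenever $|V_J|\ge z'$, and the probability of this event tends to $\PP(|Z|\ge z')>\delta$. So every set of cardinality $\lceil\rho n\rceil$ is bad, and $M(n)\le\rho n$.
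\end{proof}

\section{Comments}

\subsection*{5.1}
For one-sided deviations the problem can be solved exactly for each distribution of $f$. Let $\mu$ be a law on $\mathbb R$ with finite mean, and let $B_k$ be binomial with parameters $k$ and $\delta$. Writing $Q$ for quantile functions, set
\[ \Gamma_k(\mu,\delta)=\int_0^1Q_\mu(u)\big(Q_{B_k}(u)-k\delta\big)\,du. \]
By the rearrangement inequality, this is the largest possible covariance of $B_k$ with a variable of law $\mu$.

\begin{prop}\label{p9}
There is a function $f$ with law $\mu$, on some product space, which has $k$ pairwise disjoint sets $I$ with $\PP(f_I>\ee)>\delta$, if and only if\/ $\Gamma_k(\mu,\delta)>\ee\delta k$.
\end{prop}

\begin{proof}
For necessity, repeat the proof of Lemma \ref{l6} with $E_j=\{f_{I_j}>\ee\}$. The sum $\sum_jh_j$ is then binomial.

For sufficiency, use continuity to choose $\beta>\delta$ with $\Gamma_k(\mu,\beta)>\ee\beta k$. Equip $\{0,1\}^k\times[0,1]$ with $k$ Bernoulli coordinates of mean $\beta$ and one uniform coordinate. Realize the optimal coupling by a function $f$ of $x_1+\dots+x_k$ and the last coordinate. By symmetry, $f_{\{j\}}=\Gamma_k(\mu,\beta)/(\beta k)>\ee$ on $\{x_j=1\}$ for every $j\le k$.
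\end{proof}

Maximizing over the unit ball of $L_p$, we see that the one-sided analogue of $N$ equals
\[ \min\{k\ge1:\ \|B_k-k\delta\|_q\le\ee\delta k\} \]
for all values of the parameters.

It was observed in \cite{DKT} that the inequality fails for the unit ball of $L_1$. Proposition \ref{p9} identifies the exact substitute. \emph{Let $\mathcal M$ be a family of laws with finite means. The number of disjoint bad sets is bounded, for each $\ee$ and $\delta$, over all functions with law in $\mathcal M$, if and only if the centered laws are uniformly integrable.}

Indeed, let $Y$ have the centered version of the law $\mu$. For every $t>0$,
\[ \Gamma_k(\mu,\delta)/k\le\E\big[|Y|\mathbf 1_{\{|Y|>t\}}\big]+t/\sqrt k. \]
Applying this to $\pm f$, with $\delta/2$ in place of $\delta$, proves sufficiency. Conversely, suppose that uniform integrability fails. Then there is $\eta>0$ such that for every $k$, for some member of the family and after a possible change of sign, the function $H(u)=\int_{1-u}^1Q_Y$ satisfies $H(u_0)\ge\eta$ at some $u_0\le2^{-k}$. Since $H$ is concave and $H(1)=0$, we have $H(u)\ge\eta(1-u)$ for $u\ge2^{-k}$. For $\delta=1/2$ this gives
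\[ \Gamma_k=\sum_{j=1}^kH\big(\PP(B_k\ge j)\big)\ge\eta k/2. \]
So for $\ee<\eta$ there are $k$ disjoint bad sets, for every $k$.

\subsection*{5.2}
Let $X$ be a real Banach space. Define $N_X(\ee,\delta,p)\le\infty$ as in Section~3, for functions in the unit ball of the Bochner space $L_p(X)$. As before, the optimal length of a regular interval is $\lfloor n/N_X\rfloor$. By \cite[Theorem 10]{DKT}, $N_X$ is finite when $X$ is uniformly convex.

Recall that $X$ has \emph{type} $s\in(1,2]$ with constant $T$ if $\E\|\sum_j\epsilon_jx_j\|\le T(\sum_j\|x_j\|^s)^{1/s}$ for all finite sequences in $X$, where the $\epsilon_j$ are independent random signs. We use two classical facts \cite[Chapter 13]{DJT}. A space has nontrivial type, that is, type $s$ for some $s>1$, if and only if it does not contain the spaces $\ell_1^k$ uniformly (Pisier's theorem). Also, $X$ has nontrivial type if and only if $X^*$ does.

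\begin{thm}\label{t10}
The number $N_X(\ee,\delta,p)$ is finite for all $\ee,\delta$ and $p>1$ if and only if $X$ has nontrivial type. Moreover, if $X^*$ has type $s$ with constant $T$, and $s'=s/(s-1)$, then
\begin{equation}\label{ban}
N_X(\ee,\delta,p)\le\Big\lceil\frac1\delta\max\Big\{\Big(\frac{4T}\ee\Big)^{s'},\ \frac{64q}{\ee^2}\Big\}\Big\rceil.
\end{equation}
\end{thm}

\begin{proof}
Suppose that there are $k$ disjoint bad sets, where $k$ is the right side of \eqref{ban}, and put $\lambda=k\delta$. In the proof of Lemma \ref{l6} replace $\sgn(f_{I_j})$ by a countably valued $\calf_{I_j}$-measurable map $w_j$ into the unit sphere of $X^*$ with $\langle w_j,f_{I_j}\rangle>\ee$ on $E_j$. Such a map exists because $f_{I_j}$ is essentially separably valued. We obtain $\ee\lambda<\|S\|_{L_q(X^*)}$.

By symmetrization, $\E\|S\|\le2T\lambda^{1/s}$. Following Yurinskii \cite{Yu}, write $\|S\|-\E\|S\|=\sum_jd_j$ as a sum of martingale differences with respect to $h_1,\dots,h_k$. The triangle inequality gives $|d_j|\le\|h_j\|+\delta$. So $|d_j|\le2$ and the conditional variance of $d_j$ is at most $4\delta$, whence $\E\exp(\pm t\sum_jd_j)\le e^{4\lambda t^2}$ for $0<t\le1/2$. Taking $t=\sqrt{q/(4\lambda)}$ in \eqref{power}, we get $\|\sum_jd_j\|_q\le4\sqrt{q\lambda}$. Thus
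\[ \ee\lambda<2T\lambda^{1/s}+4\sqrt{q\lambda}\le\ee\lambda, \]
a contradiction. This proves \eqref{ban}, and with it the sufficiency of nontrivial type.

For the converse, let $x_1^*,\dots,x_k^*\in X^*$ be unit vectors. Choose a map $f$ from $\{-1,1\}^k$ to the unit ball of $X$ such that $\langle\sum_j\epsilon_jx_j^*,f(\epsilon)\rangle\ge\frac12\|\sum_j\epsilon_jx_j^*\|$ for every $\epsilon$. Set $y_j=\E[\epsilon_jf]$. Then $f_{\{j\}}=\epsilon_jy_j$, so fewer than $N_X(\ee,1/2,\infty)$ of the $y_j$ have norm greater than $\ee$. Hence
\[ \E\Big\|\sum_j\epsilon_jx_j^*\Big\|\le2\sum_j\|y_j\|\le2\ee k+2N_X(\ee,1/2,\infty). \]
If $N_X(\ee,1/2,\infty)$ is finite for every $\ee$, then $X^*$ cannot contain the spaces $\ell_1^k$ uniformly. Therefore $X^*$, and so $X$, has nontrivial type.
\end{proof}

Theorem \ref{t10} covers spaces which admit no uniformly convex renorming, such as James's nonreflexive space of type $2$ \cite{Ja}.

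\end{document}
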